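\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\tG}{\tilde G}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}

\begin{document}
\title{A convergent FDR-preserving theory for interacting Brownian particles:
two-sided bounds and two-loop MCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two sequences of closed approximations to the equilibrium dynamics of
interacting Brownian particles. Every member obeys the fluctuation-dissipation
relation (FDR) and is exact without interaction, and the two sequences bound the
Laplace transform of the density correlation function from below and from above.
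For repulsive potentials of finite range, singular cores included, we prove that both
converge to the exact correlation function at every density and temperature. The error
is a stretched exponential in the order, uniformly in the volume. For a Kac potential
within the range of the Mayer expansion, the $n$th members are exact through $n-1$
loops. The one-loop term is the standard mode coupling kernel, and we obtain the
complete two-loop term with a bound on the remainder.
\end{abstract}
\maketitle

\section{Introduction}

The mode coupling theory (MCT) \cite{goetze,szlowen} predicts the slow dynamics of a
liquid from its static structure, but it gives no estimate of its own error. One would
like it to be the first step of a scheme that respects detailed balance at every step
and leads to the exact dynamics. A long-ranged Kac potential supplies a smallness
parameter \cite{kac}. However, a direct loop expansion of the Dean--Kawasaki equation
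\cite{kawasaki,dean} conflicts with the fluctuation-dissipation relation (FDR) \cite{mr}.

Andreanov, Biroli and Lef\`evre \cite{abl} traced this conflict to the nonlinearity of
the time-reversal (TR) transformation and removed it with auxiliary fields. With a
different choice of these fields, Kim and Kawasaki (KK) \cite{kk} obtained free
diffusion without interaction, and the standard MCT at one loop. They left open the
higher loops and the choice of an expansion parameter compatible with the FDR. Much has
been done since, but to our knowledge the following difficulties remain.
\begin{itemize}
\item The one-loop result is uncontrolled. Kim, Kawasaki, Jacquin and van Wijland
\cite{kkjw} found a term missing in KK. With that term restored, MCT follows only after
a further approximation.
\item The available corrections to MCT \cite{sz07,sz13,ljs} sum selected classes of
diagrams with truncated static vertices, and have no remainder estimate.
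\item No extension of MCT has been shown to converge to the true dynamics. The
convergence reported for generalized MCT \cite{sz03,jr} concerns a hierarchy from which
the off-diagonal couplings have already been dropped, and Cang \cite{cang} has recently
shown that its higher levels do not restore them.
\end{itemize}

Here we address all three. We truncate the gradient operator from which the dynamics
is built, and not the action. The FDR is then automatic and no auxiliary field is
needed. One can keep either the $n$-body part of the distribution or the $n$-body part
of the velocity field. The two choices give correlation functions $G_n^-$ and $G_n^+$
whose Laplace transforms enclose that of the exact $G$. Our main result is that, for
repulsive potentials of finite range in $d$ dimensions,
\[
|G_n^\pm(k,t)-G(k,t)|\le C(1+k^2)\,t\,n^b
\exp\Big[-\kappa\Big(\frac{n^{2/d}}{1+t}\Big)^{\nu}\Big]
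\]
at every density and temperature, with constants independent of the volume. Here
$\nu=1/3$ for smooth potentials. No smallness parameter and no decay of static
correlations is assumed. When the Kac parameter is small, the same scheme is also a
controlled loop expansion.

Section II introduces the model and Section III the two hierarchies. Section IV proves
their convergence. In Section V we derive the MCT equation and its two-loop correction.
Section VI contains a summary, the limits of the results, and their relation to earlier
work. Static estimates and the longer calculations are in the Appendices.

\section{The dynamics of interacting Brownian particles}

\subsection{The dynamic equation}

The particles move in a periodic box of side $L\ge3$ and volume $V=L^d$ according to
\begin{equation}
dx_i=-\nabla_iH\,dt+\sqrt2\,dB_i,\qquad H=\sum_{i<j}U(x_i-x_j),
\label{langevin}
\end{equation}
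with independent Brownian motions $B_i$. The thermal energy, the free diffusion constant
and the range of $U$ are set to one. The Dean--Kawasaki equation is (\ref{langevin})
written for the microscopic density \cite{dean}. We keep the particle configuration
$X=\{x_1,\dots,x_N\}$ as the variable. Averages $\av{\cdots}$ are grand canonical, at an
arbitrary activity $\zeta$, and $\rho_0=\av N/V$.

We call $U$ {\em smooth} if it is $C^\infty$, even, nonnegative, zero for $|x|\ge1$, and
\begin{equation}
|\nabla U|+|\nabla\nabla U|\le C_0(1+U)^{\alpha}
\label{pot}
\end{equation}
with constants $C_0$ and $\alpha\ge1$. For one smooth potential we can take $\alpha=1$.
We also admit every $U$ that is a pointwise limit of smooth potentials $U_\delta\le U$
with common $C_0$ and $\alpha$. This allows singular cores. For example, the
Weeks--Chandler--Andersen potential is admitted with $\alpha=7/6$: flatten it smoothly
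at height $1/\delta$ and average over small outward shifts of $|x|$. The temperature
enters only through $C_0$.

\subsection{Time-reversal invariance and the FDR}

For functions of $X$, and for vector fields $v=(v_1,\dots,v_N)$, we use the scalar
products
\[
(f,g)=\frac1V\av{\bar fg},\qquad (v,v')=\frac1V\Big\langle\sum_i\bar v_i\cdot v_i'\Big\rangle ,
\]
with norms $\|\cdot\|$. Let $\nabla$ be the closure of the gradient $(\nabla_i)$ on smooth
functions. Its adjoint is $\nabla^*v=\sum_i(\nabla_iH-\nabla_i)\cdot v_i$, and
(\ref{langevin}) has the generator $-A$ with $A=\nabla^*\nabla$. TR invariance is the
self-adjointness of $A$. The density modes and their correlation function are
\begin{equation}
\phi_k=\sum_ie^{ik\cdot x_i}-\rho_0V\delta_{k,0},\qquad G(k,t)=(\phi_k,e^{-tA}\phi_k).
\end{equation}
The external wave vector $k$ is always nonzero. As in KK, the structure factor is
$S_k=G(k,0)$ and the direct correlation function is $c_k=1/\rho_0-1/S_k$. We write
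$\Gamma_k=\rho_0k^2/S_k$, and a tilde denotes the Laplace transform.

Add $-h_e(t)\phi_k$ to $H$, and write the distribution as $1+f$ times the equilibrium
one. To first order in $h_e$ the Smoluchowski equation reads
\begin{equation}
\partial_tf=-D^*D\,\big(f-h_e(t)\phi_k\big)
\label{flow}
\end{equation}
with $D=\nabla$. Now let $D$ be {\em any} closed, densely defined operator with $\phi_k$
in its domain. The correlation function of (\ref{flow}), and the response of
$(\phi_k,f)$ to $h_e$, are
\begin{equation}
G_D=(\phi_k,e^{-tD^*D}\phi_k),\qquad
{\cal R}_D=(\phi_k,D^*De^{-tD^*D}\phi_k)=-\partial_tG_D\quad(t>0).
\label{fdr}
\end{equation}
Thus an approximation made on $D$ preserves TR invariance and the FDR. By the spectral
theorem it also keeps $G_D$ completely monotone in $t$.

\section{The FDR-preserving hierarchies}

\subsection{Truncated dynamics}

Let $\cP_n$ and $\cF_n$ be the closures, in the above norms, of the $n$-body functions
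and of the $n$-body vector fields
\[
f(X)=\sum_{Y\subset X,\ |Y|\le n}g(Y),\qquad
v_i(X)=\sum_{Y\subset X\setminus x_i,\ |Y|\le n-1}g'(x_i,Y),
\]
with smooth kernels $g,g'$. Polynomials of degree $n$ in the density belong to $\cP_n$.
For $n\ge1$ we define two operators.
\begin{itemize}
\item $D_n^-$ is the restriction of $\nabla$ to $\cP_n$. The perturbation $f$ is then
confined to $\cP_n$.
\item $D_n^+$ is the adjoint of the restriction of $\nabla^*$ to $\cF_n$. It acts as
$\nabla$ followed by projection on $\cF_n$, so the velocity field is confined to $\cF_n$.
\end{itemize}
Both are closed and densely defined, and we call their correlation functions $G_n^\mp$.
Since $D_n^\pm\phi_k=\nabla\phi_k$, both have the exact initial value $S_k$ and the exact
initial slope $-\rho_0k^2$.

\subsection{Two-sided bounds}

We use a pair of complementary variational principles of the Prager--Synge type
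\cite{ps}. For $z>0$ let
\[
J_-(f)=\|\phi_k-f\|^2+z^{-1}\|Df\|^2,\qquad
J_+(v)=2\,{\rm Re}(\phi_k,D^*v)-\|D^*v\|^2-z\|v\|^2 .
\]
Expanding the squares gives
\[
J_-(f)-J_+(v)=\|\phi_k-f-D^*v\|^2+z^{-1}\|Df-zv\|^2 .
\]
The right side vanishes for $f=z(z+D^*D)^{-1}\phi_k$ and $v=Df/z$. Hence
\begin{equation}
S_k-z\tG_D(k,z)=\min_fJ_-=\max_vJ_+ .
\label{var}
\end{equation}
For $D_n^-$ the minimum is that of the exact $J_-$ over $\cP_n$. For $D_n^+$ the maximum is
that of the exact $J_+$ over $\cF_n$. Therefore, for all $z>0$,
\begin{equation}
\tG_1^-\le\tG_2^-\le\dots\le\tG\le\dots\le\tG_2^+\le\tG_1^+ ,
\label{bounds}
\end{equation}
and the gap $\Delta_n=\tG_n^+-\tG_n^-$ is given by
\begin{equation}
z\Delta_n=\min_{f\in\cP_n,\ v\in\cF_n}
\Big\{\|\phi_k-f-\nabla^*v\|^2+z^{-1}\|\nabla f-zv\|^2\Big\}.
\label{gap}
\end{equation}

\subsection{Static input and the noninteracting case}

At level $n$, $J_\mp$ are quadratic forms in the kernels. Their coefficients contain only
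$U$ and the equilibrium distribution functions of at most $2n+2$ particles. Each level
is therefore closed once the statics is given. For example,
$G_1^-=S_ke^{-\Gamma_kt}$.

If $U=0$, then $A\phi_k=k^2\phi_k$, and the choice $f=z\phi_k/(z+k^2)$, $v=\nabla f/z$ makes
(\ref{gap}) vanish. Every level then gives the diffusion law $G_n^\pm=\rho_0e^{-k^2t}$.

\section{Convergence of the hierarchies: nonperturbative result}

\subsection{Statement}

{\em Let $\nu=1/(\alpha+2)$ and $\bar z=\min(z,1)$. There are positive constants
$C,\kappa,b$, depending only on $d,\zeta,C_0,\alpha$, such that for all $L$, $k$, $n\ge1$,
$z>0$ and $t>0$}
\begin{align}
z^2\Delta_n(k,z)&\le C(1+k^2)\,n^b\exp\big[-\kappa(\bar z\,n^{2/d})^{\nu}\big],
\label{main}\\
|G_n^\pm(k,t)-G(k,t)|&\le C(1+k^2)\,t\,n^b
\exp\big[-\kappa\big(n^{2/d}/(1+t)\big)^{\nu}\big].
\label{maint}
\end{align}

We prove this by constructing a trial pair for (\ref{gap}). We freeze the particles far
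from a local disturbance of the density, and show that the disturbance hardly notices.
The remaining region rarely holds $n$ particles, so its dynamics is close to an
$n$-body one. The pair will satisfy $f+\nabla^*v=\phi_k$ exactly. Only the norm of a vector
field is then left in (\ref{gap}). This norm is a sum of local terms, which is why no decay
of static correlations is needed.

We take $U$ smooth; Appendix B passes to singular potentials. The constants $C,\kappa$
may change from line to line. With $R\ge8$ the radius introduced next, $P$ denotes any
factor bounded by $CR^C$.

\subsection{The localized dynamics}

Choose a smooth function $0\le\sigma\le1$ on the box with $\sigma=1$ for $|x|\le R$,
$\sigma=0$ for $|x|\ge2R$, and $|\nabla\sigma|\le2/R$. Here $|x|$ is the periodic distance, so
no relation between $R$ and $L$ is required. Put $w=\sigma^2$. We write $w_i=w(x_i)$, and
$wv$ for the field $(w_iv_i)$. Let $B=\{|x|\le2R+1\}$, and let $m$ be the number of particles
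in $B$.

Let $\xi$ be real and smooth, supported in $|x|\le1$, with $|\xi|,|\nabla\xi|\le1$. Define
\begin{equation}
A_w=\nabla^*w\nabla,\qquad \psi(0)=\sum_i\xi(x_i),\qquad \psi(t)=e^{-tA_w}\psi(0).
\end{equation}
Thus $\psi(t)$ is the expectation of $\psi(0)$ under the dynamics
$dx_i=(\nabla w_i-w_i\nabla_iH)dt+\sqrt2\,\sigma_idB_i$. The coefficients are smooth, so
$\psi$ is smooth in $t$ and $X$ for each $N$. Particles with $|x_i|\ge2R$ do not move, and the
others feel only particles in $B$. Hence
\begin{equation}
\psi(t,X)=\psi(t,X\cap B),\qquad |\psi(t,X)|\le m .
\label{local}
\end{equation}

We measure the local strength of the interaction by
\[
K_i=\sum_{j\ne i}\big(|\nabla U|+|\nabla\nabla U|\big)(x_i-x_j),\qquad
\cK=1+\sum_{x_i\in B}(1+K_i).
\]
Appendix A shows that, for each fixed power $l$ and every $K_*\ge1$,
\begin{equation}
\av{\cK^l}\le P,\qquad
{\rm Prob}\Big(\max_{x_i\in B}K_i>K_*\Big)\le Pe^{-\kappa K_*^{1/\alpha}} .
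\label{tail}
\end{equation}

For a smooth weight $\theta\ge0$ let $\cE_\theta(t)=\av{\sum_i\theta_i|\nabla_i\psi|^2}$, so
that $\dot\cE_\theta=-2\av{A_w\psi\,A_\theta\psi}$. In the next two subsections all averages are
first restricted to $N\le N_{\max}$, which makes them finite. The bounds do not depend on
$N_{\max}$, and we remove it by monotone convergence.

Let $I,J$ label the $Nd$ coordinates. The commutator
$[\partial_I,\partial_J^*]=\partial_I\partial_JH$ gives the Bochner identity
$\av{\nabla^*v\,\nabla^*v'}=\av{\partial_Iv_J\,\partial_Jv'_I+v_Iv'_J\,\partial_I\partial_JH}$ for
real fields. With $v=w\nabla\psi$ and $v'=\theta\nabla\psi$ it becomes
\begin{align}
\av{A_w\psi\,A_\theta\psi}&=\Big\langle\sum_{ij}w_i\theta_j\Omega_{ij}
+\sum_i\nabla(w\theta)_i\cdot(\nabla_i\nabla_i\psi)\nabla_i\psi
+\sum_i(\nabla w_i\cdot\nabla_i\psi)(\nabla\theta_i\cdot\nabla_i\psi)\Big\rangle,\nonumber\\
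\Omega_{ij}&=\Omega_{ji}=|\nabla_i\nabla_j\psi|^2+\nabla_i\psi\cdot(\nabla_i\nabla_jH)\nabla_j\psi .
\label{bochner}
\end{align}

\subsection{Bounds on the derivatives}

Since $\nabla\nabla H$ is unbounded, we need more than two moments of $\nabla\psi$. Put
\[
g=|\sigma\nabla\psi|,\qquad y=\av{g^3}^{1/3},\qquad
\cH[\psi]^2=\sum_{ij}w_i|\nabla_i\nabla_j\psi|^2,\qquad h=\av{\cH[\psi]^2}.
\]
The field $gw\nabla\psi$ is $C^1$, and an integration by parts gives
\[
y^3=\av{\nabla\psi\cdot gw\nabla\psi}=\av{\psi\,\big(gA_w\psi-w\nabla\psi\cdot\nabla g\big)} .
\]
Pointwise we have $|\psi|\le\cK$, $|A_w\psi|\le C\cK(\cH+g)$ and $|\sigma\nabla g|\le\cH+g$.
H\"older's inequality with exponents $6,3,2$ then gives $y^3\le Py(h^{1/2}+y)$, and so
\begin{equation}
y^4\le P(1+h).
\label{y}
\end{equation}

Now set $\theta=1$ in (\ref{bochner}). Only particles in $B$ contribute, and the
corresponding block of $\nabla\nabla H$ has norm at most $2\cK$. Therefore
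\[
\tfrac12\dot\cE_1\le-h+\frac4R(h\cE_1)^{1/2}+Py\,\cE_1^{1/2}.
\]
The second term is at most $h/4+16\cE_1/R^2$. By (\ref{y}) and Young's inequality the
third is at most $(1+h)/4+P\cE_1^{2/3}$, and $P\cE_1^{2/3}\le\cE_1/R^2+P^3R^4$. Thus
$\dot\cE_1+h\le C\cE_1/R^2+P$. Since $\cE_1(0)\le C$, we obtain
\begin{equation}
\sup_{t\le R^2}\cE_1(t)+\int_0^{R^2}(h+y)\,dt\le P .
\label{apriori}
\end{equation}

\subsection{Decay away from the disturbance}

Let $2/R\le\eta\le1$. Choose a smooth $0<\tau\le1$ with $|\nabla\ln\tau|\le\eta$, such that
$\tau=1$ for $|x|\ge R$ and $\tau\le e^{-\eta R/2}$ for $|x|\le1$. Put $\theta=\tau^2$.

Subtract from (\ref{bochner}) the same identity with both weights equal to $\sigma\tau$. The
middle sum depends only on the product of the two weights, so it cancels. What remains is
\begin{equation}
\av{A_w\psi\,A_\theta\psi}=\av{(A_{\sigma\tau}\psi)^2}
+\Big\langle\frac12\sum_{i\ne j}(\sigma_i\tau_j-\sigma_j\tau_i)^2\Omega_{ij}
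-\sum_i\big[(\tau\nabla\sigma-\sigma\nabla\tau)_i\cdot\nabla_i\psi\big]^2\Big\rangle .
\label{ims}
\end{equation}
The unstable directions of $H$ now appear only with a small coefficient.

The last sum is at most $4\eta^2\cE_\theta$ on average. For $i\ne j$ we have
$\Omega_{ij}\ge-|\nabla\nabla U(x_i-x_j)|\,|\nabla_i\psi||\nabla_j\psi|$, and for $|x_i-x_j|\le1$
\[
(\sigma_i\tau_j-\sigma_j\tau_i)^2\le\min\big(C\eta^2\tau_i\tau_j,\ \sigma_i+\sigma_j\big).
\]
When $K_i\le K_*$ for all $x_i\in B$ we use the first bound, and the pair sum is at least
$-C\eta^2K_*\sum_i\theta_i|\nabla_i\psi|^2$. Otherwise we use the second, and the pair sum is at
least $-\cK g|\nabla\psi|$. With (\ref{tail}), (\ref{apriori}) and H\"older's inequality, this
gives, for $t\le R^2$,
\begin{equation}
\dot\cE_\theta\le C_1\eta^2K_*\,\cE_\theta+Pe^{-\kappa K_*^{1/\alpha}}y,\qquad
\cE_\theta(0)\le Ce^{-\eta R},
\label{gron}
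\end{equation}
with a constant $C_1\ge1$.

We choose
\[
\varpi=\bar zR^2,\qquad K_*=\varpi^{\alpha\nu},\qquad \eta^2=\frac{\bar z}{C_1K_*}.
\]
Then $K_*^{1/\alpha}=\varpi^\nu$ and $\eta R=\varpi^\nu/\sqrt{C_1}$. The conditions $R\ge8$,
$K_*\ge1$ and $2/R\le\eta\le1$ hold as soon as $\varpi$ exceeds a constant $\varpi_0$, which we
assume for now. Integrating (\ref{gron}),
\begin{equation}
\cE_\theta(t)\le Pe^{\bar zt-\kappa\varpi^\nu}\qquad(t\le R^2).
\label{decay}
\end{equation}

Define $\Psi=\int_0^{R^2}e^{-zt}\psi(t)\,dt$. It obeys
\begin{equation}
\psi(0)-A_w\Psi=z\Psi+e^{-zR^2}\psi(R^2).
\label{res}
\end{equation}
For any function $\Psi'$ let
$r[\Psi']=\nabla\big(\psi(0)-A_w\Psi'\big)-zw\nabla\Psi'$. By (\ref{res}),
\[
r[\Psi]=z(1-w)\nabla\Psi+e^{-zR^2}\nabla\psi(R^2).
\]
Since $(1-w)^2\le\theta$, (\ref{apriori}) and (\ref{decay}) give
\begin{equation}
\av{|r[\Psi]|^2}\le Pe^{-\kappa\varpi^\nu}.
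\label{r}
\end{equation}
From (\ref{apriori}) and (\ref{res}) we also get
\begin{equation}
\av{\Lambda^2}\le P,\qquad \Lambda\equiv|\nabla A_w\Psi|+(1+z)|\nabla\Psi|+\cH[\Psi].
\label{Lam}
\end{equation}
The function $\Psi$ does not depend on the activity. Hence (\ref{Lam}) holds for the same
$\Lambda$ at any activity, with different constants. We shall use it at activity $32\zeta$.

\subsection{Reduction to $n$-body functions}

We truncate the cluster decomposition of $\Psi$:
\begin{equation}
\Psi_n(X)=\sum_{Y\subset X,\ |Y|<n}\ \sum_{Z\subset Y}(-1)^{|Y\setminus Z|}\Psi(Z).
\end{equation}
The inner sum is a smooth function of $Y$. Since $A_w$ adds at most one particle, we have
$\psi(0)-A_w\Psi_n\in\cP_n$ and $w\nabla\Psi_n\in\cF_n$. By (\ref{local}) the inner sum vanishes
unless $Y\subset B$. It follows that $\Psi_n=\Psi$ when $m<n$, and that in general
\[
\Psi_n(X)=\sum_{Z\subset X\cap B}\gamma(m,|Z|)\,\Psi(Z),\qquad |\gamma|\le2^m .
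\]
The coefficients $\gamma$ are locally constant for almost every $X$.

Regard $\Psi(Z)$ as a function of $X$. Then
\[
A_w[\Psi(Z)]=(A_w\Psi)(Z)+\sum_{x_i\in Z}\ \sum_{x_j\in(X\cap B)\setminus Z}
w_i\nabla U(x_i-x_j)\cdot\nabla_i\Psi(Z).
\]
Let $E_Z\ge0$ be the interaction energy between $Z$ and $(X\cap B)\setminus Z$. By (\ref{pot}),
\[
\big|(\nabla A_w+zw\nabla)[\Psi(Z)]\big|^2\le C(1+m^2+E_Z)^{2\alpha}\Lambda(Z)^2
\le C\,2^me^{E_Z}\Lambda(Z)^2 .
\]
There are $2^m$ subsets $Z$, and $1\le2^{m-n}$ when $m\ge n$. On that event, therefore,
\begin{equation}
|r[\Psi_n]|^2\le C\,2^{-n}\Big(4^m+32^m\sum_{Z\subset X\cap B}e^{E_Z}\Lambda(Z)^2\Big).
\label{rn}
\end{equation}

For a function $F\ge0$ of $X\cap B$ put
$I_\zeta[F]=\sum_m(\zeta^m/m!)\int_{B^m}e^{-H}F$. Appendix A shows that
\begin{equation}
e^{-C\zeta R^d}I_\zeta[F]\le\av F\le I_\zeta[F].
\label{jan}
\end{equation}
Because $H(X\cap B)\ge H(Z)+E_Z$, the Boltzmann factor absorbs $e^{E_Z}$, and the particles
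outside $Z$ can be integrated freely:
\[
\Big\langle32^m\sum_Ze^{E_Z}\Lambda(Z)^2\Big\rangle\le e^{32\zeta|B|}I_{32\zeta}[\Lambda^2]
\le e^{CR^d}\av{\Lambda^2}_{32\zeta}\le Pe^{CR^d}.
\]
Using (\ref{r}) for $m<n$ and (\ref{rn}) for $m\ge n$, we find
\[
\av{|r[\Psi_n]|^2}\le P\big(e^{-\kappa\varpi^\nu}+2^{-n}e^{C_2R^d}\big).
\]
We fix $R$ by $C_2R^d=(n/2)\ln2$. Since $\varpi^\nu\le Cn$, the right side is at most
$Pe^{-\kappa\varpi^\nu}$.

It remains to build a plane wave. Take a fixed smooth $\chi$, supported in $|x|\le1$, with
integral one. Then
\[
e^{ik\cdot x}=\int dx'\,e^{ik\cdot x'}\,\chi(x-x')e^{ik\cdot(x-x')} .
\]
After division by $C(1+|k|)$, the real and imaginary parts of $\chi(x)e^{ik\cdot x}$ are
allowed choices of $\xi$. We translate the pairs $(\psi(0)-A_w\Psi_n,\ w\nabla\Psi_n)$ by $x'$
and superpose them in the same way. This gives $f\in\cP_n$ and $v\in\cF_n$ with
$f+\nabla^*v=\phi_k$. The $i$th component of a translated $r[\Psi_n]$ vanishes unless
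$x_i-x'\in B$. The Schwarz inequality in $x'$ therefore gives
\[
z^2\Delta_n\le\|\nabla f-zv\|^2\le C(1+k^2)\,|B|\,Pe^{-\kappa\varpi^\nu}.
\]
This is (\ref{main}) for $\varpi>\varpi_0$. For $\varpi\le\varpi_0$ the choice $f=\phi_k$, $v=0$ gives
$z^2\Delta_n\le\rho_0k^2\le\zeta k^2$, which suffices. This proves (\ref{main}).

\subsection{Real time and the nonergodicity parameter}

Let $F(z)=z^2(\tG_n^\pm-\tG)$. For each of the correlation functions,
\[
z(S_k-z\tG_D)=\int\frac{z}{z+\lambda}\,d\mu_D(\lambda),
\]
where $\mu_D$ is a positive measure on $\lambda\ge0$ of mass $\|D\phi_k\|^2=\rho_0k^2$. Hence $F$ is
analytic off the negative axis, and $|F|\le4\rho_0k^2$ for $|\arg z|\le5\pi/6$.

On the ray $z\ge1/t$ we have $|F|\le\delta_n$, where $\delta_n$ is the right side of (\ref{main})
at $\bar z=1/(1+t)$. The three-lines theorem in the variable $\ln(z-1/t)$ gives
$|F|\le\delta_n^{1/5}(4\rho_0k^2)^{4/5}$ on the two rays $\arg(z-1/t)=\pm2\pi/3$. Inverting the
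Laplace transform along these rays,
\[
|G_n^\pm-G|\le\frac1{2\pi}\int\big|e^{zt}z^{-2}F(z)\,dz\big|
\le Ct\,\delta_n^{1/5}(\rho_0k^2)^{4/5}.
\]
This proves (\ref{maint}).

Finally, let $V\to\infty$ along a sequence for which $S_k$, $\tG$ and all $\tG_n^+$ converge. By
Montel's theorem such subsequences exist whenever $S_k$ stays bounded. For the limits,
define the nonergodicity parameter ${\sf f}(k)=\lim_{z\to0}z\tG/S_k$, and likewise
${\sf f}_n^+(k)$. The function $z\tG_n^+$ decreases both as $z\to0$ and as $n\to\infty$, so these
two limits commute. Since (\ref{main}) survives $V\to\infty$, we conclude that
\begin{equation}
{\sf f}_1^+(k)\ge{\sf f}_2^+(k)\ge\cdots,\qquad \lim_{n\to\infty}{\sf f}_n^+(k)={\sf f}(k).
\label{nep}
\end{equation}
Thus the upper hierarchy keeps any true arrest at every level, and a spurious arrest
disappears as $n$ grows.

\section{Two-loop results and MCT equation}

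\subsection{The smallness parameter}

We now take a fixed smooth potential $u$ and set
\begin{equation}
U=\eps u,\qquad \zeta=\zeta_0/\eps,\qquad \zeta_0\int u<1/e,\qquad 0<\eps\le1 .
\label{kac}
\end{equation}
After a change of length unit, this is a Kac potential of range $\eps^{-1/d}$ at fixed
activity $\zeta_0$. The mean-field coupling $\rho_0U_k$ stays of order one as $\eps\to0$.

Write $\int_q=V^{-1}\sum_q$. The cumulant of $\phi_{q_1},\dots,\phi_{q_j}$ is
$V\delta_{\sum q,0}\,S^{(j)}(q_1,\dots,q_j)$, with $S^{(j)}$ real. Appendix A shows that
\begin{equation}
|S^{(j)}|\le C_j/\eps,\qquad \rho_0\ge\kappa/\eps,\qquad S_q\ge\kappa/\eps .
\label{stat}
\end{equation}
Here and in Appendix C, $z$ is bounded away from zero. All constants are independent of
$\eps$ and $V$, and grow at most polynomially with $z$ and with the wave vectors held fixed.

\subsection{Power counting}

Applying $A$ to a density mode gives
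\begin{gather}
A\phi_k=\lambda_k\phi_k+\frac12\int_qW(q,k-q)\,\phi_q\phi_{k-q},\label{Aphi}\\
\lambda_k=k^2(1+\rho_0U_k)\ge0,\qquad W(q,p)=(q+p)\cdot(qU_q+pU_p).\nonumber
\end{gather}
On a product of modes, $A$ acts on each factor by (\ref{Aphi}). In addition, each pair of
factors $\phi_q\phi_p$ produces a term in which that pair is replaced by
\begin{equation}
-2\nabla\phi_q\cdot\nabla\phi_p=2q\cdot p\,\big(\phi_{q+p}+\rho_0V\delta_{q+p,0}\big).
\label{pair}
\end{equation}

For a symmetric kernel $a$ on $q_1+\dots+q_j=k$ put
\[
\Phi_j[a]=\frac1{j!}\int_{q_1}\cdots\int_{q_{j-1}}a\,\phi_{q_1}\cdots\phi_{q_j}.
\]
We say that a function has {\em order $s$} if it is a finite sum of terms
$\eps^{(s+j-1)/2}\Phi_j[a]$ with $1\le j\le s+1$ and $s+j$ odd, where each $a$ decreases faster
than any power, uniformly in $\eps$ and $V$. Thus $\phi_k$ has order 0 and $\Phi_2[W]$ has
order 1. If $F$ and $F'$ have orders $s$ and $s'$, then
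\begin{equation}
|(F,F')|\le C\eps^{\lceil(s+s')/2\rceil-1}.
\label{count}
\end{equation}

To see this, expand $(\Phi_j[a],\Phi_{j'}[a'])$ in cumulants. The modes have zero mean, so there
are at most $\lfloor(j+j')/2\rfloor$ cumulants in each product. Since $k\ne0$, one cumulant must
connect the two factors. Its momentum constraint follows from the others, and its factor
$V$ cancels the $1/V$ of the scalar product. Each other cumulant removes one $\int_q$. What is
left is a Riemann sum of a rapidly decreasing function, with a factor $O(1/\eps)$ for each
cumulant. This gives (\ref{count}).

By (\ref{Aphi}) and (\ref{pair}), $z+A$ acts on a term of order $s$ and degree $j$ in three ways:
\begin{itemize}
\item It multiplies the kernel by $z+\lambda_{q_1}+\dots+\lambda_{q_j}$.
\item The $\rho_0$ term of (\ref{pair}) gives degree $j-2$ and order $s$. It is absent for
$j\le2$, since $k\ne0$.
\item The remaining terms have degree $j\pm1$ and order $s+1$.
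\end{itemize}
The first two form a triangular system. For any $F$ of order $s$ we can therefore find $F'$
of order $s$ such that $(z+A)F'-F$ has order $s+1$.

Starting from $\phi_k$ and repeating this step $n$ times, we obtain a polynomial $\Psi$ of
degree $n$ for which $(z+A)\Psi-\phi_k$ has order $n$. With $f=z\Psi$ and $v=\nabla\Psi$,
(\ref{gap}) and (\ref{count}) give
\begin{equation}
0\le\Delta_n(k,z)/S_k\le C_n\eps^n .
\label{loops}
\end{equation}
Each loop carries one power of $\eps$, so both $G_n^\pm$ are exact through $n-1$ loops.

\subsection{The MCT equation and its two-loop correction}

The irreducible memory function $\cM$ \cite{ch} is defined by
\begin{equation}
\partial_tG(k,t)=-\Gamma_kG(k,t)-\int_0^tds\,\cM(k,t-s)\,\partial_sG(k,s).
\label{eom}
\end{equation}
Write $p=k-q$, $p'=k-q'$, $\ell=q-q'$ and $\hat k=k/|k|$. Define the triplet direct
correlation function by $S^{(3)}(-k,q,p)=S_kS_qS_p(\rho_0^{-2}+c^{(3)})$, and put
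\begin{align}
\cV(q,p)&=-\big(k\cdot q\,c_q+k\cdot p\,c_p+\rho_0k^2c^{(3)}\big),\qquad
a(q,p)=\frac{W(q,p)}{z+\lambda_q+\lambda_p},\nonumber\\
\cN(q,q')&=S^{(4)}(q,p,-q',-p')-S^{(3)}(-k,q,p)\,S^{(3)}(k,-q',-p')/S_k .
\label{defs}
\end{align}
Appendix C derives the following result.

{\em Assume (\ref{kac}). As $\eps\to0$, uniformly in $V$ and for $|k|$ and $z$ in compact subsets
of $(0,\infty)$,}
\begin{equation}
\tilde\cM(k,z)=\tilde\Sigma_1(k,z)+\tilde\Sigma_2(k,z)+O(\eps^3),
\label{two}
\end{equation}
{\em where}
\begin{align}
\Sigma_1(k,t)&=\frac1{2\rho_0k^2}\int_q\cV(q,p)^2\,G(q,t)G(p,t),\nonumber\\
\tilde\Sigma_2(k,z)&=\frac1{\rho_0k^2}\int_q\int_{q'}a(q,p)\,\cX(q,q')\,a(q',p'),\nonumber\\
\cX(q,q')&=\frac{W(q',\ell)\,W(\ell,p)\,S_{q'}S_\ell S_p}{z+\lambda_{q'}+\lambda_\ell+\lambda_p}
-\frac z4\,\cN(q,q')\nonumber\\
&\quad-q\cdot q'\,S^{(3)}(-\ell,-p,p')+\frac{(\hat k\cdot q)(\hat k\cdot q')}{\rho_0}\,S_pS_{p'} .
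\label{sig}
\end{align}
{\em Here $\Sigma_1=O(\eps)$ and $\tilde\Sigma_2=O(\eps^2)$. Moreover}
\begin{equation}
\tilde\cM=\tilde\Sigma_{MC}+O(\eps^2),\qquad
\Sigma_{MC}(k,t)=\frac1{2\rho_0}\int_q\big[\hat k\cdot q\,c_q+\hat k\cdot p\,c_p\big]^2G(q,t)G(p,t).
\label{mct}
\end{equation}

Equation (\ref{eom}) with the kernel $\Sigma_{MC}$ is the standard MCT equation, which is the
final equation of KK. By (\ref{mct}), the exact $G$ satisfies it up to a relative error
$O(\eps)$ in the kernel. The next order consists of the triplet vertex in $\Sigma_1$ and of
$\Sigma_2$. The first term of $\cX$ describes the exchange of a third mode between the two lines
of the MCT diagram. The other three terms are the instantaneous coupling of these lines.
All self-energy insertions are already contained in the full propagators of $\Sigma_1$.

\section{Summary and discussion}

\subsection{Summary}

Truncating the gradient in $A=\nabla^*\nabla$ gives two hierarchies that preserve the FDR and
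free diffusion at every level. They bound the exact correlation function as in
(\ref{bounds}). They converge to it at every density and temperature at the rates
(\ref{main}) and (\ref{maint}), and the upper one also yields the exact nonergodicity
parameter, (\ref{nep}). For a Kac potential each level gains one loop order, (\ref{loops}).
The first order is the standard MCT, (\ref{mct}), and the second is given by (\ref{two}) and
(\ref{sig}).

\subsection{Discussion}

By (\ref{maint}), a level $n$ of order $t^{d/2}$, up to logarithms, suffices to reach a large
time $t$. This is the number of particles within a free diffusion length. We do not claim
that this scaling or the exponent $\nu$ is optimal, and our constants are too poor for
practical use in a supercooled liquid. In practice one would use (\ref{gap}), where any trial
pair certifies its own error.

The convergence proof needs a repulsive potential of finite range. Attractive tails and
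strict hard cores are not covered. Equation (\ref{nep}) characterizes ${\sf f}(k)$ but does not
decide whether it vanishes. Section V holds under (\ref{kac}) and at fixed $z>0$, and it says
nothing about the accuracy of MCT near its transition.

We close with the closest earlier work. Bounds on correlation functions from finitely many
initial derivatives go back to Platz and Gordon \cite{pg}. The spaces $\cP_n$ underlie the
expansions in orthogonalized densities of Andersen \cite{andersen} and Szamel \cite{sz07}.
Szamel \cite{sz13} evaluated two classes of corrections to MCT in that framework, and the
exchange term in (\ref{sig}) has the topology of a vertex correction in his expansion. What is
new in (\ref{two}) is the complete set of terms of this order, together with the remainder
bound. Mazenko \cite{mazenko} carried out a two-loop calculation for a different model.

In the mathematical literature, Osada and Tanemura \cite{ot} showed that polynomials form a
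core of infinite-particle Dirichlet forms, and Choi, Park and Yoo \cite{cpy} proved essential
self-adjointness for a class of smooth potentials. These results give no rate in $n$.
Freezing distant particles is a device used in \cite{fritz,cpy}. The derivation of (\ref{y})
adapts an idea of Liskevich and Semenov \cite{ls}, and the exponential weight in (\ref{ims})
follows Davies' method \cite{davies}. Gu \cite{gu} proved a diffusive localization estimate for
particle systems with a Poisson equilibrium.

\appendix

\section{Equal-time estimates}

\subsection{Arbitrary activity}

Let $\pi_x=\zeta\exp[-\sum_jU(x-x_j)]\le\zeta$. The grand canonical weights give the
Georgii--Nguyen--Zessin identity
\begin{equation}
\Big\langle\sum_iF(x_i,X\setminus x_i)\Big\rangle=\int dx\,\av{\pi_xF(x,X)} .
\label{gnz}
\end{equation}
By iteration, the $j$-particle densities are at most $\zeta^j$. The number $m'$ of particles in
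a region of volume $V'$ therefore obeys $\langle\lambda^{m'}\rangle\le e^{(\lambda-1)\zeta V'}$ for
$\lambda\ge1$, and its moments are at most the Poisson ones.

Let $E_i=\sum_j[1+U(x_i-x_j)]$, summed over $j\ne i$ with $|x_i-x_j|\le1$. By (\ref{pot}),
$K_i\le C_0E_i^\alpha$. When (\ref{gnz}) is applied to $e^{E_i}$, the factor $\pi_x$ cancels the
potential, and only the number of neighbors remains in the exponent. Hence
\[
\Big\langle\sum_{x_i\in B}\exp\big[(K_i/C_0)^{1/\alpha}\big]\Big\rangle\le C|B| .
\]
The second bound in (\ref{tail}) follows from Markov's inequality. The first follows from
$\cK^l\le C[1+m^{l-1}\sum_{x_i\in B}(1+K_i)^l]$ and the Schwarz inequality.

The probability density of $X\cap B$ is $(\zeta^m/m!)\,e^{-H(X\cap B)}\,\Xi'/\Xi$. Here $\Xi$ is the
partition function, and $\Xi'$ is that of the exterior of $B$ in the field of $X\cap B$. Since
$U\ge0$, we have $\Xi'\le\Xi$. Let $B'$ be the ball of radius $2R+2$, and $\Xi''$ the partition
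function of its exterior. Then $\Xi'\ge\Xi''\ge e^{-\zeta|B'|}\Xi$. This proves (\ref{jan}).

We also need a lower bound on $S_q$ of Ginibre's type \cite{ginibre}. For
$Y=\sum_ie^{iq\cdot x_i}-\int dx\,e^{iq\cdot x}\pi_x$, (\ref{gnz}) gives
\[
\av{\bar YF}=\int dx\,e^{-iq\cdot x}\av{\pi_x\,[F(X\cup x)-F(X)]} .
\]
For $F=\phi_q$ this equals $\rho_0V$. For $F=Y$ it is at most $\rho_0V[1+\zeta\int(1-e^{-U})]$. The
Schwarz inequality yields
\[
S_q\ge\rho_0\Big/\Big[1+\zeta\int(1-e^{-U})\Big]
\]
for all $q$. Jensen's inequality gives $\rho_0=\av{\pi_x}\ge\zeta e^{-\zeta\int U}$. These are the lower
bounds in (\ref{stat}).

\subsection{Kac potential}

The connected $j$-particle density has the Mayer series \cite{ruelle}
\[
\rho^T_j=\sum_{l\ge0}\frac{\zeta^{j+l}}{l!}\int\omega_{j+l}\,dx_{j+1}\cdots dx_{j+l},
\]
where $\omega_N$ is the sum of the connected Mayer graphs on $N$ points. For $U\ge0$, the
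tree-graph inequality \cite{penrose} bounds $|\omega_N|$ by the sum over the $N^{N-2}$ trees, with
a factor $1-e^{-U}\le\eps u$ on each edge. Integrating the trees gives a series that converges
under (\ref{kac}). If two points are held fixed, we first bound one edge on the path between
them by $\eps\sup u$. Thus
\begin{equation}
\int|\rho^T_j|\,dx_2\cdots dx_j\le\frac{C_j}\eps,\qquad
\sup_{x_1,x_2}\int|\rho^T_j|\,dx_3\cdots dx_j\le\frac{C_j}\eps .
\label{ursell}
\end{equation}

The cumulant $S^{(j)}$ is a sum of Fourier transforms of the $\rho^T$, one for each way of
distributing its $j$ modes over distinct particles. This proves the first bound in
(\ref{stat}).

Suppose that two of the modes are $q$ and $k-q$, and let $q$ vary. The terms with these two on
the same particle add up to $S^{(j-1)}$ with the merged mode $k$. Every other term is the
Fourier transform of a function of $x_1-x_2$ whose $L^1$ and $L^\infty$ norms are $O(1/\eps)$, by
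(\ref{ursell}). Parseval's identity gives
\begin{equation}
\int_q\big|S^{(j)}(q,k-q,\dots)-S^{(j-1)}(k,\dots)\big|^2\le C/\eps^2,
\label{parseval}
\end{equation}
uniformly in the remaining wave vectors.

\section{Singular potentials}

Fix $V,k,z,n$, and let $U_\delta\le U$ be the smooth approximations of Section II. A subscript
$\delta$ marks quantities computed with $U_\delta$. Section IV supplies smooth $n$-body pairs with
$J_{-,\delta}(f_\delta)-J_{+,\delta}(v_\delta)\le\beta$, where $z\beta$ is the right side of
(\ref{main}) and does not depend on $\delta$. Since $J_{-,\delta}\ge0$ and
$J_{+,\delta}\le S_{k,\delta}$, both values are bounded. So are the norms of $v_\delta$ and of
$g_\delta=\nabla^*_\delta v_\delta$.

The Gibbs measures obey $\mu\le(\Xi_\delta/\Xi)\mu_\delta$, and $\Xi_\delta\to\Xi$. Hence
$J_-(f_\delta)\le J_{-,\delta}(f_\delta)+o(1)$. Along a subsequence, $v_\delta$ and $g_\delta$ converge
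weakly in $L^2(\mu)$ to some $v\in\cF_n$ and $g$.

By dominated convergence, every moment of $N$ under the positive measure
$(\Xi_\delta/\Xi)\mu_\delta-\mu$ tends to zero. By the Schwarz inequality we may therefore pass to
the limit in $(\phi_k,g_\delta)_\delta$, and in $(\nabla F,v_\delta)_\delta=(F,g_\delta)_\delta$ for smooth
$F$ supported on finitely many $N$. This shows that $g=\nabla^*v$. Norms are weakly lower
semicontinuous, so $J_+(v)\ge\limsup J_{+,\delta}(v_\delta)$. Thus $z\Delta_n\le\beta$ for $U$, which
is (\ref{main}). Section IV F then applies without change.

\section{Derivation of (\ref{two}) and (\ref{mct})}

Let $Q$ project orthogonally to $\phi_k$. Put $T=z+QAQ$ and $F=QA\phi_k=Q\Phi_2[W]$, and let
$M(k,z)=(F,T^{-1}F)$. Block inversion of $z+A$ gives
\begin{equation}
\tG=\frac{S_k}{z+\Gamma_k-M/S_k},\qquad
\rho_0k^2\tilde\cM=\frac{M}{1-M/\rho_0k^2}=M+\frac{M^2}{\rho_0k^2}+O(\eps^2),
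\label{mori}
\end{equation}
where we used $M\le\|F\|^2/z=O(1)$. All scalar products below are real, by inversion
symmetry. By (\ref{stat}), the bound (\ref{count}) remains valid when $Q$ is inserted.

\subsection{Static products and vertices}

The cumulant expansion gives, exactly,
\begin{align}
(Q\Phi_2[a],Q\Phi_2[a'])&=\frac12\int_qaa'S_qS_p+\frac14\int_q\int_{q'}a(q,p)\,\cN\,a'(q',p'),
\label{overlap}\\
\|\nabla\Phi_2[a]\|^2&=\frac12\int_qa^2S_qS_p(\Gamma_q+\Gamma_p)
+\int_q\int_{q'}a(q,p)\,a(q',p')\,q\cdot q'\,S^{(3)}(-\ell,-p,p'),\label{dir}\\
(\nabla\phi_k,\nabla\Phi_2[a])&=\int_qa\,k\cdot q\,S_p .\label{cross}
\end{align}
Since $F=(A-\Gamma_k)\phi_k$, we also have
\begin{equation}
(F,\phi_q\phi_p)=k\cdot q\,S_p+k\cdot p\,S_q-\Gamma_kS^{(3)}(-k,q,p)=\cV S_qS_p .
\label{vert}
\end{equation}

Computing the left side of (\ref{vert}) from (\ref{overlap}) instead gives
$(\cV-W)S_qS_p=\frac12\int_{q'}\cN\,W(q',p')$. In $\cN$ the terms with $q$ and $p$ on the same
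particle cancel, so (\ref{parseval}) gives $\int_q\cN^2\le C/\eps^2$. Therefore
\begin{equation}
\int_q(\cV-W)^2=O(\eps^4).
\label{VW}
\end{equation}

Next, the scalar product of (\ref{Aphi}), at wave vector $q$, with $\phi_q$ gives
\begin{equation}
S_q(\Gamma_q-\lambda_q)=-\rho_0q^2S_q(c_q+U_q)=\int_{q'}q\cdot q'\,U_{q'}S^{(3)}(-q,q-q',q').
\label{bgy}
\end{equation}
Hence $\Gamma_q-\lambda_q=O(\eps)$. We may subtract $S_{q'}$ from $S^{(3)}$ in (\ref{bgy}), because
$q'U_{q'}S_{q'}$ is odd. Then (\ref{parseval}) gives $\int_qq^2(c_q+U_q)^2=O(\eps^4)$. So
(\ref{VW}) holds also when $c^{(3)}$ is dropped from $\cV$. Since $0\le G(q,t)\le S_q$, it follows
that $\Sigma_1-\Sigma_{MC}=O(\eps^2)$. Thus (\ref{mct}) is a consequence of (\ref{two}).

\subsection{The two-mode and three-mode terms}

For any $F'=QF'$ and $g=Qg$, with the residual $r=Tg-F'$, we have the identity
\begin{equation}
(F',T^{-1}F')=2(F',g)-(g,Tg)+(r,T^{-1}r)=(F',g)-(r,g)+(r,T^{-1}r).
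\label{id}
\end{equation}
Take $F'=F$ and $g=Q\Phi_2[a]$, with $a$ from (\ref{defs}). By (\ref{Aphi}) and (\ref{pair}),
\[
r=Q\Phi_3[a_3]-\frac{(\phi_k,\Phi_2[a])}{S_k}\,F,\qquad
a_3=a(q_1+q_2,q_3)\,W(q_1,q_2)+\text{cyclic permutations}.
\]
Apart from the projector, the first term of $r$ has order 2 and the second has order 3. From
(\ref{count}), (\ref{overlap}) and (\ref{id}) we get the one-loop result
\begin{equation}
M=(F,g)+O(\eps)=M_1(k,z)+O(\eps),\qquad
M_1=\frac12\int_q\frac{W^2S_qS_p}{z+\lambda_q+\lambda_p}.
\label{M1}
\end{equation}

To evaluate $(r,T^{-1}r)$, apply (\ref{id}) again, with $r$ in place of $F'$ and with the trial
function $g_3=Q\Phi_3[a_3/Z_3]$, where $Z_3=z+\lambda_{q_1}+\lambda_{q_2}+\lambda_{q_3}$. The new
residual has order 3, because $Q$ removes the terms of degree one. By (\ref{count}),
$(r,T^{-1}r)=(Q\Phi_3[a_3],g_3)+O(\eps^2)$.

In this product, all terms other than the Gaussian pairings are $O(\eps^2)$. The pairings with
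a contraction inside one factor are cancelled by $Q$, to the same accuracy. Hence
\begin{align}
(r,T^{-1}r)&=\frac16\int_{q_1}\int_{q_2}\frac{a_3^2\,S_{q_1}S_{q_2}S_{q_3}}{Z_3}+O(\eps^2)\nonumber\\
&=\int_qa^2S_p\,M_1(q,z+\lambda_p)+\int_q\int_{q'}a(q,p)\,\cX_1\,a(q',p')+O(\eps^2).
\label{three}
\end{align}
Here $\cX_1$ is the first term of $\cX$ in (\ref{sig}). The first integral comes from the three
squares in $a_3^2$. The second comes from the six cross terms, with $(q_1,q_2,q_3)=(q',\ell,p)$.

We turn to $(g,Tg)=z\|g\|^2+\|\nabla g\|^2$. The quantity
$\|\nabla g\|^2-(\nabla\phi_k,\nabla g)^2/\rho_0k^2$ does not change when a multiple of $\phi_k$ is
added to $g$. Also $(\nabla\phi_k,\nabla g)=(F,g)=M+O(\eps)$. Thus
\[
\|\nabla g\|^2=\|\nabla\Phi_2[a]\|^2-\frac{(\nabla\phi_k,\nabla\Phi_2[a])^2}{\rho_0k^2}
+\frac{M^2}{\rho_0k^2}+O(\eps^2).
\]
The term $M^2/\rho_0k^2$ cancels the one in (\ref{mori}).

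We insert (\ref{overlap})--(\ref{vert}) and (\ref{three}) into the first form of (\ref{id}). With
$Z_2=z+\Gamma_q+\Gamma_p$, the result is
\begin{equation}
\rho_0k^2\big(\tilde\cM-\tilde\Sigma_2\big)
=\frac12\int_qS_qS_p\big(2a\cV-a^2Z_2\big)+\int_qa^2S_p\,M_1(q,z+\lambda_p)+O(\eps^2).
\label{bare}
\end{equation}
We have $2a\cV-a^2Z_2=[\cV^2-(\cV-aZ_2)^2]/Z_2$. By (\ref{VW}) and (\ref{bgy}),
$\int_q(\cV-aZ_2)^2=O(\eps^4)$. So the first term of (\ref{bare}) equals
$\frac12\int_q\cV^2S_qS_p/Z_2+O(\eps^2)$.

\subsection{Full propagators}

Write $G(q,t)=S_qe^{-\Gamma_qt}+\delta G(q,t)$. The spectral measure of $\phi_q$ has mass $S_q$ and
mean $\Gamma_q$, and its second moment about the mean is $\|(A-\Gamma_q)\phi_q\|^2=O(1)$. Taylor's
formula gives $\delta G=O(t^2)$. From (\ref{mori}) and (\ref{M1}) at wave vector $q$, and from
$\tG\le S_q/z$,
\[
\delta\tG(q,z)=\frac{M_1(q,z)}{(z+\lambda_q)^2}+O(\eps).
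\]
At $q=0$ both $\delta G$ and $M_1$ vanish. It follows that
\begin{equation}
\int_0^\infty dt\,e^{-zt}G(q,t)G(p,t)-\frac{S_qS_p}{Z_2}
=\frac{S_pM_1(q,z+\lambda_p)+S_qM_1(p,z+\lambda_q)}{(z+\lambda_q+\lambda_p)^2}+O(1).
\label{GG}
\end{equation}

Multiply (\ref{GG}) by $\cV^2/2$ and integrate over $q$, using
$\cV^2=W^2+2W(\cV-W)+(\cV-W)^2$. The left side of (\ref{GG}) is $O(1/\eps)$ with polynomial
growth in $q$, and it is also $O(1/\eps^2)$ uniformly in $q$. By (\ref{VW}) and the rapid decrease
of $W$, the last two terms of $\cV^2$ contribute $O(\eps^2)$. Therefore
\[
\rho_0k^2\tilde\Sigma_1=\frac12\int_q\frac{\cV^2S_qS_p}{Z_2}+\int_qa^2S_p\,M_1(q,z+\lambda_p)+O(\eps^2).
\]
This is the right side of (\ref{bare}). Dividing by $\rho_0k^2\ge\kappa k^2/\eps$ gives (\ref{two}).

\end{document}
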